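\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1.08in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Dk}{\mathcal D}
\DeclareMathOperator{\Res}{Res}

\title[Permutation polynomials of large index]{Permutation polynomials of large index: Schur's theorem with unrestricted exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a prime and let $h\in\F_p[X]$ be a nonconstant polynomial of degree at most $D$ with $h(0)\neq0$.  We study the permutation polynomials $X^rh(X^s)$ of $\F_p$ with $\gcd(s,p-1)\leqslant D$.  The sizes of $r$ and $s$ are unrestricted, so the Weil bound does not apply.  We prove that, for $p$ large in terms of $D$, the exponents satisfy a congruence $br\equiv as\pmod{p-1}$ with $b\geqslant1$ and with $a,b$ bounded in terms of $D$.  For squarefree $h$ we obtain a complete classification: up to quasi-multiplicative equivalence, every such permutation polynomial is a composition of linear and Dickson polynomials.  This extends the Schur--Fried theorem to polynomials of arbitrary degree, and it extends the nonexistence theorem of Masuda and Zieve, in qualitative form, from binomials to any number of terms.  We prove corresponding results for the polynomials $X^rh(X^{p-1})$ over $\F_{p^2}$.  The proofs transfer Hermite's power sums to characteristic zero, where $r$ becomes an irrational exponent.  They conclude either by reduction modulo an auxiliary prime or by the algebraic independence of solutions of a differential equation.
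\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Permutation polynomials of large index}
A \emph{permutation polynomial} (PP) of $\F_q$ is a polynomial that induces a bijection of $\F_q$.  Two polynomials $F,G$ are \emph{quasi-multiplicatively (QM) equivalent} if $G(x)=uF(vx^k)$ for all $x\in\F_q$, with $u,v\in\F_q^*$ and $k\geqslant1$ prime to $q-1$ \cite{WYDM}.  Every polynomial that vanishes at $0$ and has at least two terms can be written as
\begin{equation}\label{eq:form}
 F(X)=X^rh(X^s),\qquad r,s\geqslant1,\quad h(0)\neq0,
\end{equation}
where $h$ is \emph{reduced}, meaning that it is not a polynomial in $X^t$ for any $t>1$.  If the exponents of $F$ are distinct modulo $q-1$, its \emph{index} \cite{AGW} is $(q-1)/\gcd(s,q-1)$.

When the index is small, PPs are plentiful.  Fan \cite{FanQM} has classified and counted the QM classes of each index, and for index four he has counted the binomials and the trinomials $X^r(c_0+c_1X^s+c_2X^{2s})$ separately.  When the index is large, one expects the opposite: a polynomial with few terms should be a PP only for an algebraic reason.

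This expectation is a theorem for polynomials of small degree.  Let $p$ be a prime.  A rational function $E\in\F_p(X)$ of degree less than $p$ is \emph{exceptional} if the diagonal is the only geometrically irreducible component of the curve $E(X)=E(Y)$ that is defined over $\F_p$.  Exceptional polynomials are PPs, and by the Weil bound a PP of degree less than $p^{1/4}$ is exceptional \cite{vzG,ZieveHandbook}.  Write $\Dk_\ell(X,c)$ for the Dickson polynomial, defined by $\Dk_\ell(Y+c/Y,c)=Y^\ell+(c/Y)^\ell$.  Fried's solution of Schur's conjecture \cite{Fried,Muller,ZieveHandbook} shows that the exceptional polynomials of degree $1<n<p$ are the compositions of polynomials
\begin{equation}\label{eq:dickson}
 \alpha\,\Dk_\ell(X+\beta,c)+\gamma\qquad(\alpha\in\F_p^*,\ \beta,\gamma,c\in\F_p,\ \ell\text{ prime}),
\end{equation}
where $\ell\nmid p-1$ if $c=0$, and $\ell\nmid p^2-1$ if $c\neq0$.

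These results say almost nothing about \eqref{eq:form}, even when $h$ is quadratic and $s=1$.  For all but $O(\sqrt p)$ residues $r$ modulo $p-1$, no QM equivalent polynomial has degree below $p^{1/4}$.  For binomials, Masuda and Zieve \cite{MZ} removed the dependence on the degree: if $X^r(X^s+c)$ permutes $\F_p$ and $c\neq0$, then $\gcd(s,p-1)>\sqrt p-1$.  We prove a degree-free theorem for arbitrary $h$.

\subsection{Main results}
Let $\mu_N$ denote the group of $N$-th roots of unity in $\Fb_p$.  For $h$ of degree $d$ put $h^*(X):=X^dh(1/X)$.

\begin{maintheorem}\label{thm:A}
For every $D\geqslant1$ there is a constant $C$ with the following property.  Let $p>C$ be prime, let $h\in\F_p[X]$ satisfy $1\leqslant\deg h\leqslant D$ and $h(0)\neq0$, and let $r,s\geqslant1$ with $\gcd(s,p-1)\leqslant D$.  Put $F:=X^rh(X^s)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{A:height} If $F$ is a PP of $\F_p$, then $br\equiv as\pmod{p-1}$ for some integers $a,b$ with $|a|\leqslant C$ and $1\leqslant b\leqslant C$.
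\item\label{A:class} Suppose that $h$ is squarefree and reduced.  Then $F$ is a PP of $\F_p$ if and only if $F(x)=E(x^k)$ for all $x\in\F_p$, where $k\geqslant1$ is prime to $p-1$ and $E$ is an exceptional polynomial among
\[
 Xh(X),\qquad Xh(X^2),\qquad Xh^*(X),\qquad Xh^*(X^2).
\]
\end{enumerate}
\end{maintheorem}

By part \ref{A:height}, only boundedly many pairs $(r,s)$ occur, up to multiplication by units modulo $p-1$.  By part \ref{A:class}, for squarefree $h$ the QM class of $F$ contains a composition of polynomials \eqref{eq:dickson}.  The list in part \ref{A:class} is not complete for $h$ with multiple roots (Remark~\ref{rem:twist}).  The following consequences need no hypothesis on the roots.

\begin{maintheorem}\label{thm:B}
For every $D\geqslant1$ there is a constant $C$ such that the following holds for all primes $p>C$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{B:degree} If $h\in\F_p[X]$ satisfies $1\leqslant\deg h\leqslant D$ and $h(0)\neq0$, and if $1\leqslant r\leqslant p/C$, then $X^rh(X)$ is a PP of $\F_p$ if and only if it is exceptional.
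\item\label{B:tri} Let $c_0,c_1,c_2\in\F_p^*$ and $r,s\geqslant1$ with $\gcd(s,p-1)\leqslant D$.  Then $X^r(c_0+c_1X^s+c_2X^{2s})$ is a PP of $\F_p$ if and only if it is QM equivalent to
\[
 X^3+3X^2+3X\ \text{ with }p\equiv2\pmod3,\quad\text{or to}\quad
 X^5-5cX^3+5c^2X\ \text{ with }p\equiv\pm2\pmod5,
\]
where $c\in\F_p^*$.
\end{enumerate}
\end{maintheorem}

Next we consider the polynomials $F=X^rh(X^{p-1})$ over $\F_{p^2}$, often said to be of Niho type.  Let $d=\deg h$ and $h(0)\neq0$.  Let $\tilde h$ be obtained from $h^*$ by raising the coefficients to the $p$-th power, and put $R:=\tilde h/h$.  By the standard criterion \cite{AkbaryWang,ZieveRedei}, $F$ is a PP if and only if $\gcd(r,p-1)=1$, the polynomial $h$ has no root in $\mu_{p+1}$, and
\begin{equation}\label{eq:induced}
 x\longmapsto x^rh(x)^{p-1}=x^{r-d}R(x)
\end{equation}
permutes $\mu_{p+1}$.  If $R$ is constant, this map is a monomial and there is nothing more to decide.  We call a rational function \emph{exceptional on $\mu_{p+1}$} if it becomes an exceptional function over $\F_p$ after conjugation by a degree-one map taking $\mu_{p+1}$ to $\mathbb P^1(\F_p)$.

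\begin{maintheorem}\label{thm:C}
For every $D\geqslant1$ there is a constant $C$ with the following property.  Let $p>C$ be prime, and let $X^rh(X^{p-1})$ be a PP of $\F_{p^2}$ with $r\geqslant1$, $d=\deg h\leqslant D$, $h(0)\neq0$ and $R=\tilde h/h$ nonconstant.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{C:height} We have $b(r-d)\equiv a\pmod{p+1}$ for some integers $a,b$ with $|a|\leqslant C$ and $1\leqslant b\leqslant C$.
\item\label{C:class} Suppose that $h$ is squarefree.  Then either one can take $a=0$ in \ref{C:height}, or the map \eqref{eq:induced} equals $x\mapsto E(x^k)$ on $\mu_{p+1}$, where $\gcd(k,p+1)=1$ and $E$ has degree at most $C$ and is exceptional on $\mu_{p+1}$.
\end{enumerate}
\end{maintheorem}

All three theorems rest on a nonvanishing statement for power sums.

\begin{maintheorem}\label{thm:D}
For every $D\geqslant1$ there is a constant $C$ with the following property.  Let $p>C$ be prime, let $N\geqslant1$ satisfy $N\equiv\pm1\pmod p$, and let $0\leqslant r\leqslant N$.  Let $R\in\Fb_p(X)$ be nonconstant of degree at most $D$, with no zero or pole in $\mu_N\cup\{0\}$.  If
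\[
 \sum_{x\in\mu_N}\bigl(x^rR(x)\bigr)^K=0\qquad\text{for all integers $K$ with }1\leqslant|K|\leqslant C,
\]
then $br\equiv a\pmod p$ for some integers $a,b$ with $|a|\leqslant C$ and $1\leqslant b\leqslant C$.
\end{maintheorem}

Two limitations should be stated.  First, the constants come from a compactness argument, and we give no explicit values.  Second, Theorem~\ref{thm:D} applies to $N=q\pm1$ for every power $q$ of $p$, but it restricts only the last base-$p$ digit of $r$.  This determines $r$ when $q=p$, and we do not obtain a classification for other $q$.

\subsection{Outline of the proofs}
The power sums with negative exponent $-K$ are sums of residues at the zeros $\alpha$ of $R$ (Lemma~\ref{lem:residue}).  Apart from the constants $\alpha^r$ and $\alpha^N$, they depend on $r$ in only two ways: through its class $\rho$ modulo $p$, and through the integer $\lfloor rK/N\rfloor$.  A sequence of counterexamples to Theorem~\ref{thm:D} therefore gives an infinite system of equations over a field of characteristic zero.  The system involves an irrational element $\rho$ of that field and a real \emph{slope} $\theta=\lim r/N$.

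If $\theta$ is irrational, we reduce modulo a prime $\ell$ at which $\rho$ does not lie in $\F_\ell$.  For suitable $K$, one binomial coefficient then has a larger power of $\ell$ in its denominator than all the others.  Its coefficient must vanish, and the equidistribution of $\theta K$ shows that it cannot.  If $\theta$ is rational, the system becomes an algebraic relation among local inverses of a function $X^\lambda R(X)^b$ with $\lambda$ irrational.  These inverses solve one autonomous differential equation, and they are algebraically independent unless they are proportional.  This again gives a contradiction.

Once the exponents satisfy a bounded congruence, the permutation is given by rational functions of bounded degree on the cosets of a subgroup of bounded index.  For squarefree $h$, Kummer theory and the Weil bound show that there is only one coset (Proposition~\ref{prop:untwist}).

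\subsection{Relation to previous work}
For binomials, the bound of Masuda and Zieve \cite{MZ} is much stronger than Theorem~\ref{thm:A}.  Their proof finds a power of $F$ with exactly one term of degree divisible by $p-1$.  It has no direct counterpart for general $h$, since the coefficients of $h^K$ can vanish.  We reuse their argument for one degenerate case of Theorem~\ref{thm:B}~\ref{B:tri}.

Over extension fields, the results with unrestricted $r$ that we know concern binomials or the case of constant $R$ \cite{ZieveRedei}.  Hou \cite{Hou15,Hou16} and Hou and Pallozzi Lavorante \cite{HPL} proved nonexistence theorems for several families of binomials.  The binomials $X^r(X^{q-1}+c)$ were classified by Fan \cite{Fan26} and by Ni, Pang, Yu and Yuan \cite{NPYY}.  The binomials $X^r(X^{2(q-1)}+c)$ were classified by Tang and Fan \cite{TangFan}, who identify the variation of $r$ with $q$ as the main difficulty over $\F_{q^2}$.  These classifications hold for all $q$ and are explicit.  Theorem~\ref{thm:C} requires $q$ to be a large prime, but it treats every $h$.

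Our residue formula generalizes the one used for a binomial in \cite[Lemma~3.1]{TangFan}.  There, as in \cite{Hou16}, the first few power sums are computed and the unknowns are eliminated explicitly.  The new step here is a proof that the elimination succeeds for every $R$.  An auxiliary prime is used in \cite{Hou15} to show that certain power sums of a binomial have no common zero.  Lemma~\ref{lem:indep} is a special case of the theory of autonomous equations developed by Rosenlicht \cite{Rosenlicht}, Hrushovski and Itai \cite{HI}, and Noordman, van der Put and Top \cite{NPT}.  We include a short proof by the method of Ax \cite{Ax} and Rosenlicht.

\subsection{Organization}
Section~\ref{sec:residues} contains the residue formula and the passage to characteristic zero, and Section~\ref{sec:zero} completes the proof of Theorem~\ref{thm:D}.  Section~\ref{sec:pieces} studies permutations of $\mu_{p-1}$ and $\mu_{p+1}$ together and proves Theorem~\ref{thm:C}.  Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:prime}.

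\section{Power sums as residues}\label{sec:residues}

\subsection{The residue formula}
Let $\Omega$ be an algebraically closed field.  Let $R\in\Omega(X)$ have no zero or pole at $0$, and let $\mathcal Z$ be its set of zeros in $\Omega^*$, with multiplicities $e_\alpha$.  Suppose we are given
\begin{equation}\label{eq:data}
 \nu\in\{\pm1\},\qquad\rho\in\Omega,\qquad
 \gamma_\alpha\in\Omega^*,\quad z_\alpha\in\Omega^*\setminus\{1\}\quad(\alpha\in\mathcal Z).
\end{equation}
For integers $K\geqslant1$ and $j$ put
\begin{equation}\label{eq:S}
 S(K,j):=\sum_{\alpha\in\mathcal Z}\gamma_\alpha^{-K}z_\alpha^{\,j}\,
 \Res_{t=0}\frac{(1+t)^{\nu j-\rho K-1}\,R(\alpha+\alpha t)^{-K}}{z_\alpha(1+t)^\nu-1}\,dt.
\end{equation}
Here $(1+t)^m=\sum_i\binom mit^i$ for $m\in\Omega$.  Only the terms with $i<K\deg R$ contribute, so $S(K,j)$ is defined when the characteristic is zero or exceeds $K\deg R$.

\begin{lemma}[Residue formula]\label{lem:residue}
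Let $N\geqslant1$ with $N\equiv\nu\pmod p$, and let $R\in\Fb_p(X)$ have degree at most $D$ and no zero or pole in $\mu_N\cup\{0\}$.  Let $r\geqslant0$, $K\geqslant1$ and $j:=\lfloor rK/N\rfloor+1$.  Suppose that $DK<p$ and $rK-(j-1)N>DK$.  Then
\[
 \sum_{x\in\mu_N}\bigl(x^rR(x)\bigr)^{-K}=-\nu\,S(K,j),
\]
where $S$ is formed with $\rho=r$, $\gamma_\alpha=\alpha^r$ and $z_\alpha=\alpha^N$.
\end{lemma}

\begin{proof}
Put $m:=jN-rK$, so that $1\leqslant m<N-DK$.  The differential
\[
 \frac{X^{m-1}R(X)^{-K}}{X^N-1}\,dX
\]
is then regular at $0$ and at $\infty$.  Its residue at $x\in\mu_N$ is $x^mR(x)^{-K}/N=\nu\,(x^rR(x))^{-K}$.  Its other poles are the points $\alpha\in\mathcal Z$, and their orders are at most $DK<p$.

At such a point put $X=\alpha(1+t)$.  Modulo $t^p$, an integral power $(1+t)^n$ depends only on $n$ modulo $p$.  We have $N\equiv\nu$ and $m\equiv\nu j-rK$ modulo $p$, and $\alpha^m=\gamma_\alpha^{-K}z_\alpha^j$.  So the residue at $\alpha$ is the corresponding term of \eqref{eq:S}, and the lemma follows from the residue theorem.
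\end{proof}

\subsection{Passage to characteristic zero}
The next statement is proved in Section~\ref{sec:zero}.

\begin{proposition}[Nonvanishing]\label{prop:zero}
Suppose that $\Omega$ has characteristic zero, that $\mathcal Z\neq\emptyset$, and that $\rho\notin\Q$.  Let $\theta$ be a real number, and let either $j_K=\lfloor\theta K\rfloor+1$ for all $K$, or $j_K=\lceil\theta K\rceil$ for all $K$.  Then $S(K,j_K)\neq0$ for some $K\geqslant1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:D}}, assuming Proposition~\textup{\ref{prop:zero}}]
The function $R$ has a zero or a pole in $\Fb_p^*$.  Replacing $(r,R)$ by $(N-r,1/R)$ preserves the hypotheses, and it preserves the conclusion up to doubling $C$.  So it suffices to treat functions with a zero in $\Fb_p^*$.

Suppose that for each $n\geqslant1$ there is such a counterexample $(p_n,N_n,r_n,R_n)$ with $C=n$.  Passing to a subsequence, we may assume the following:
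\begin{itemize}
\item $N_n\equiv\nu\pmod{p_n}$ with $\nu$ independent of $n$;
\item $R_n=c_n\prod_i(X-\pi_{n,i})^{e_i}$ with distinct nonzero $\pi_{n,i}$ and with nonzero integers $e_i$ independent of $n$;
\item $r_n/N_n$ converges to some $\theta\in[0,1]$, and either $r_n/N_n\geqslant\theta$ for all $n$ or $r_n/N_n<\theta$ for all $n$.
\end{itemize}
For fixed $K$ and large $n$, the integer $\lfloor r_nK/N_n\rfloor+1$ equals $\lfloor\theta K\rfloor+1$ in the first case and $\lceil\theta K\rceil$ in the second.  Call it $j_K$.  Moreover $r_nK-(j_K-1)N_n>DK$ for large $n$.  Otherwise $Kr_n$ would be congruent modulo $p_n$ to an integer bounded independently of $n$, which is excluded for large $n$.  By Lemma~\ref{lem:residue}, the sum $S(K,j_K)$ formed from the $n$-th counterexample vanishes for all large $n$.

Let $\Omega$ be a nonprincipal ultraproduct of the fields $\Fb_{p_n}$.  It is algebraically closed of characteristic zero.  The sequences above define a function $R\in\Omega(X)$ with $\mathcal Z\neq\emptyset$ and data \eqref{eq:data}.  The class $\rho$ of $(r_n)$ is not rational, because each congruence $br_n\equiv a\pmod{p_n}$ with $b\geqslant1$ fails for large $n$.  For fixed $K$, the sum \eqref{eq:S} is a fixed rational expression in the data, so $S(K,j_K)=0$ in $\Omega$.  This holds for all $K\geqslant1$, contrary to Proposition~\ref{prop:zero}.
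\end{proof}

\section{Nonvanishing in characteristic zero}\label{sec:zero}
We keep the hypotheses of Proposition~\ref{prop:zero}, and we assume for a contradiction that $S(K,j_K)=0$ for all $K\geqslant1$.

\subsection{Irrational slope}
Suppose that $\theta\notin\Q$, so that $j_K=\lfloor\theta K\rfloor+1$.  Write $R(\alpha+\alpha t)=t^{e_\alpha}U_\alpha(t)$.  Choose a finitely generated subring $A\subset\Omega$ containing $\rho$ such that each $U_\alpha$ is a unit of $A[[t]]$ and all $\gamma_\alpha$, $z_\alpha$ and $z_\alpha-1$ are units of $A$.

\begin{lemma}\label{lem:prime}
There are a prime $\ell>\deg R$ and a homomorphism $\iota\colon A\to\Fb_\ell$ with $\iota(\rho)\notin\F_\ell$.
\end{lemma}

\begin{proof}
There is a nonzero $f\in\Z[\rho]$ such that every homomorphism from $\Z[\rho]$ to an algebraically closed field that does not kill $f$ extends to $A$ \cite[Proposition~5.23]{AM}.  If $\rho$ is transcendental, take $\ell$ large and send $\rho$ to an element of $\Fb_\ell\setminus\F_\ell$ that is not a root of $f$.  If $\rho$ is algebraic, its minimal polynomial has degree at least two.  By the Chebotarev theorem it has a root in $\Fb_\ell\setminus\F_\ell$ for infinitely many $\ell$.  Send $\rho$ to such a root; for large $\ell$ this does not kill $f$.
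\end{proof}

Let $e:=\max_\alpha e_\alpha$, and let $K\geqslant2$ be such that $\ell$ divides $n:=eK-1$.  Put $m:=\nu j_K-\rho K-1$.  Since $\ell\nmid K$, we have $\iota(m)\notin\F_\ell$.  The residue in \eqref{eq:S} is the coefficient of $t^{e_\alpha K-1}$ in $(1+t)^mV_\alpha(t)$, where
\[
 V_\alpha:=\frac{U_\alpha^{-K}}{z_\alpha(1+t)^\nu-1}\in A[[t]].
\]
For $0\leqslant i\leqslant n$ the element
\[
 n!\binom mi=\frac{n!}{i!}\,m(m-1)\cdots(m-i+1)
\]
lies in $A$.  If $i<n$, it lies in $nA$ and is killed by $\iota$.  If $i=n$, its image is nonzero, because $\iota(m)\notin\F_\ell$.  The term $i=n$ occurs exactly for the zeros with $e_\alpha=e$, with coefficient $V_\alpha(0)$.  Multiplying $S(K,j_K)=0$ by $n!$ and applying $\iota$, we obtain
\begin{equation}\label{eq:dominant}
 \iota\Biggl(\sum_{e_\alpha=e}\bigl(\gamma_\alpha U_\alpha(0)\bigr)^{-K}\frac{z_\alpha^{\,j_K}}{z_\alpha-1}\Biggr)=0.
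\end{equation}

The ring $\iota(A)$ is a finite field.  Let $M$ be the order of its multiplicative group, which is prime to $\ell$.  The integers $K\geqslant2$ with $M\mid K$ and $eK\equiv1\pmod\ell$ form an infinite arithmetic progression.  Along it $\theta K/M$ is dense modulo $1$, so $j_K$ takes every residue modulo $M$.  Hence \eqref{eq:dominant} gives
\[
 \iota\Biggl(\sum_{e_\alpha=e}\frac{z_\alpha^{\,j}}{z_\alpha-1}\Biggr)=0\qquad(j\in\Z).
\]
Subtract the case $j=0$ from the case $j=1$.  It follows that $\ell$ divides the number of $\alpha$ with $e_\alpha=e$.  This number lies between $1$ and $\deg R<\ell$, a contradiction.

\subsection{Independence of solutions}

\begin{lemma}\label{lem:indep}
Let $H\in\Omega(X)$ have no zero or pole at $0$ and at least one zero in $\Omega^*$.  Let $\lambda\in\Omega\setminus\Q$, and put
\[
 \omega:=\lambda\frac{dX}X+\frac{dH}H=w(X)\,dX.
\]
Let $x_1,\dots,x_n$ lie in a differential field with derivation $\delta$ and field of constants $\Omega$, and suppose that $w(x_i)\,\delta x_i=1$ for all $i$.  If $x_i/x_j\notin\Omega$ for all $i\neq j$, then $x_1,\dots,x_n$ are algebraically independent over $\Omega$.
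\end{lemma}

\begin{proof}
Suppose not.  We may assume that every proper subfamily is independent.  Each $x_i$ is nonconstant, so $n\geqslant2$.  The field $L:=\Omega(x_1,\dots,x_n)$ is stable under $\delta$.  Any $n-1$ of the forms $\omega_i:=w(x_i)\,dx_i$ are a basis of the space of differentials of $L/\Omega$.  So there is a unique relation
\begin{equation}\label{eq:relation}
 \sum_{i=1}^nc_i\omega_i=0,\qquad c_1=1,\quad c_i\in L^*.
\end{equation}
The Lie derivative $u\,dv\mapsto\delta u\,dv+u\,d(\delta v)$ sends $\omega_i$ to $d\bigl(w(x_i)\,\delta x_i\bigr)=0$.  Applying it to \eqref{eq:relation} gives $\sum_{i\geqslant2}(\delta c_i)\,\omega_i=0$.  Hence all $c_i$ lie in $\Omega$.

Let $\Omega'$ be an algebraic closure of $\Omega(x_3,\dots,x_n)$.  Then $\Omega'(x_1,x_2)$ is a function field in one variable over $\Omega'$, in which $x_1$ and $x_2$ are nonconstant.  Over $\Omega'$ the relation \eqref{eq:relation} becomes $\omega_1=c\,\omega_2$ with $c:=-c_2$.  Taking residues at a place $P$, we find
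\begin{equation}\label{eq:valuations}
 \lambda v_P(x_1)+v_P\bigl(H(x_1)\bigr)=c\Bigl(\lambda v_P(x_2)+v_P\bigl(H(x_2)\bigr)\Bigr).
\end{equation}
Use a place where $x_2=0$, and a place where $x_2$ is a zero of $H$ in $\Omega^*$.  They show that $c\lambda$ and $c$ lie in $\Q\lambda+\Q$.  Write $mc\lambda=a_1\lambda+a_2$ and $mc=a_3\lambda+a_4$ with integers $a_i$ and $m\geqslant1$.  As $1$ and $\lambda$ are linearly independent over $\Q$, equation \eqref{eq:valuations} gives
\begin{equation}\label{eq:tau}
 \bigl(x_1^m,\,H(x_1)^m\bigr)=\tau\cdot\bigl(x_2^{a_1}H(x_2)^{a_3},\ x_2^{a_2}H(x_2)^{a_4}\bigr)
\end{equation}
for some $\tau\in(\Omega'^*)^2$.

Let $\Gamma_1,\Gamma_2\subset\mathbb G_m^2$ be the irreducible curves over $\Omega$ parametrized by $(X^m,H^m)$ and by $(X^{a_1}H^{a_3},X^{a_2}H^{a_4})$.  By \eqref{eq:tau}, $\Gamma_1=\tau\Gamma_2$.  The set of all $\tau$ with this property is a subvariety defined over $\Omega$, and it is a coset of the stabilizer of $\Gamma_1$.  That stabilizer is finite.  Indeed, otherwise $\Gamma_1$ would be a translate of a subtorus, and some product $X^iH^j$ with $(i,j)\neq(0,0)$ would be constant.  Therefore $\tau\in(\Omega^*)^2$.

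Now \eqref{eq:tau} gives $x_1^m\in\Omega(x_2)$, so $n=2$ and $\Omega'=\Omega$.  Pairing \eqref{eq:relation} with $\delta$ gives $c=1$.  By \eqref{eq:valuations}, $v_P(x_1)=v_P(x_2)$ for every $P$.  So $x_1/x_2\in\Omega$, contrary to the hypothesis.
\end{proof}

\subsection{Rational slope}
Suppose now that $\theta=k/b$ with integers $k$ and $b\geqslant1$.  Then $j_{bn}=kn+\epsilon$ for all $n\geqslant1$, where $\epsilon\in\{0,1\}$ does not depend on $n$.  Put $\lambda:=b\rho-\nu k\notin\Q$ and $H:=R^b$, and let $\omega=w(X)\,dX$ be as in Lemma~\ref{lem:indep}.  For $\alpha\in\mathcal Z$ define
\[
 W_\alpha(t):=\gamma_\alpha^bz_\alpha^{-k}(1+t)^\lambda H(\alpha+\alpha t),\qquad
 \eta_\alpha:=\frac{Z_\alpha^{\,\epsilon}}{Z_\alpha-1}\,\frac{dX}X,\quad\text{where }Z_\alpha:=z_\alpha(X/\alpha)^\nu.
\]
With $X=\alpha(1+t)$, the equations $S(bn,j_{bn})=0$ read
\begin{equation}\label{eq:Wres}
 \sum_{\alpha\in\mathcal Z}\Res_{t=0}W_\alpha^{-n}\eta_\alpha=0\qquad(n\geqslant1).
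\end{equation}
We have $\eta_\alpha=\nu Z_\alpha^{\epsilon-1}dZ_\alpha/(Z_\alpha-1)$.  Thus all residues of $\eta_\alpha$ are integers, and $\eta_\alpha$ has exactly one pole in $\Omega^*$, with residue $\nu$.  This pole is different from $\alpha$, because $z_\alpha\neq1$.  Write $\eta_\alpha=f_\alpha(X)\,dX$.

We work in the field of Puiseux series in $T$ over $\Omega$, with the derivation $\delta=T\,d/dT$.  Fix $\alpha$ and put $e:=be_\alpha$.  There is a uniformizer $y$ of $\Omega[[t]]$ with $W_\alpha=y^e$.  The substitutions $y=\zeta T^{1/e}$, with $\zeta^e=1$, give $e$ solutions $t_i$ of $W_\alpha(t_i)=T$.  Put $x_i:=\alpha(1+t_i)$.  Logarithmic differentiation gives
\begin{equation}\label{eq:ode}
 w(x_i)\,\delta x_i=1.
\end{equation}
Write $\eta_\alpha=G(y)\,dy/y$ with $G\in y\,\Omega[[y]]$.  Then $\Res W_\alpha^{-n}\eta_\alpha$ is the coefficient of $y^{en}$ in $G$, and so
\[
 \sum_if_\alpha(x_i)\,\delta x_i=\frac1e\sum_{\zeta^e=1}G(\zeta T^{1/e})
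 =\sum_{n\geqslant1}T^n\Res_{t=0}W_\alpha^{-n}\eta_\alpha.
\]
Now let $i$ run over these solutions for all $\alpha\in\mathcal Z$, and let $\alpha(i)$ be the zero to which $i$ belongs.  By \eqref{eq:Wres},
\begin{equation}\label{eq:sum}
 \sum_if_{\alpha(i)}(x_i)\,\delta x_i=0.
\end{equation}

Partition the indices into classes, putting $i$ and $i'$ in the same class when $x_i/x_{i'}\in\Omega$.  In each class $I$ choose one of the $x_i$ and call it $y_I$.  Write $x_i=\zeta_iy_I$ for $i\in I$, and put
\[
 \eta_I:=\sum_{i\in I}f_{\alpha(i)}(\zeta_iX)\,d(\zeta_iX).
\]
This differential has integer residues.  It is nonzero, because each summand has one pole in $\Omega^*$ and all these poles have the same residue $\nu$.  By \eqref{eq:ode}, equation \eqref{eq:sum} says that
\[
 \sum_I(\eta_I/\omega)(y_I)=0.
\]
The elements $y_I$ are algebraically independent by Lemma~\ref{lem:indep}, so each rational function $\eta_I/\omega$ is constant.  Thus a nonzero constant multiple of $\omega$ has integer residues.  But $\omega$ has residue $\lambda\notin\Q$ at $0$ and residue $be_\alpha$ at $\alpha$.  This contradiction completes the proof of Proposition~\ref{prop:zero}, and with it the proof of Theorem~\ref{thm:D}.\qed

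\section{From bounded exponents to exceptional maps}\label{sec:pieces}

\subsection{Notation}
In Sections~\ref{sec:pieces} and~\ref{sec:prime}, $p$ is large in terms of $D$.  The word \emph{bounded} and the symbol $O$ refer to constants depending only on $D$.

Let $N\in\{p-1,p+1\}$.  Define $\phi$ on $\mathbb P^1(\Fb_p)$ by $\phi(x)=x^p$ if $N=p-1$ and by $\phi(x)=x^{-p}$ if $N=p+1$.  Its fixed points in $\Fb_p^*$ form the group $\mu_N$.  If $N=p+1$ and $\beta\in\F_{p^2}\setminus\F_p$, the map $(\beta X-\beta^p)/(X-1)$ conjugates $\phi$ to the $p$-th power map.  Call a curve in $\mathbb P^1\times\mathbb P^1$ \emph{invariant} if it is stable under $\phi\times\phi$.  A rational function $E$ of bounded degree that commutes with $\phi$ is exceptional, in the appropriate sense of Section~\ref{sec:intro}, if and only if the diagonal is the only invariant component of $E(Z)=E(Z')$.  Components are always taken over $\Fb_p$.

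Consider an irreducible curve of bounded bidegree that is neither horizontal nor vertical.  If it is invariant, it has $p+O(\sqrt p)$ points in $\mu_N^2$, by the Weil bound \cite{AP}.  If it is not invariant, it has $O(1)$ such points, since they also lie on its image under $\phi\times\phi$.

Throughout this section, $R\in\Fb_p(X)$ is nonconstant of degree at most $D$, commutes with $\phi$, and has no zero or pole at $0$.  The integers $r,s$ satisfy $\gcd(s,N)\leqslant D$, and we assume that
\[
 G(x):=x^rR(x^s)\quad\text{permutes }\mu_N.
\]

\subsection{Decomposition into pieces}

\begin{proposition}\label{prop:height}
There are bounded coprime integers $a,b$, with $b\geqslant1$, such that $br-as$ has bounded order $g$ in $\Z/N\Z$.
\end{proposition}

\begin{proof}
Put $s_0:=\gcd(s,N)$.  Choose $k$ prime to $N$ with $ks\equiv s_0\pmod N$, and let $r_0\in[0,N)$ be the residue of $kr$.  Then $x^{r_0}R(x^{s_0})$ permutes $\mu_N$, so its $K$-th power sum vanishes for $0<|K|<N$.  Apply Theorem~\ref{thm:D} to $R(X^{s_0})$, which has degree at most $D^2$.  It gives $b_0r_0=a_0+ip$ with $b_0\geqslant1$ and $a_0$ bounded, and $i$ is bounded because $0\leqslant r_0\leqslant p$.  Since $p\equiv\pm1\pmod N$, we obtain $b_0r_0\equiv a_1\pmod N$ with $a_1$ bounded.  Hence $b_0s_0r\equiv a_1s\pmod N$.  Divide the pair $(a_1,b_0s_0)$ by its greatest common divisor to obtain $(a,b)$.
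\end{proof}

Fix such $a,b,g$, and fix integers $u,v$ with $ua+vb=1$.  For $x\in\mu_N$ put
\[
 z:=x^{ur+vs},\qquad\varepsilon:=x^{br-as}\in\mu_g.
\]
Then $x^r=\varepsilon^vz^a$ and $x^s=\varepsilon^{-u}z^b$, so that
\begin{equation}\label{eq:pieces}
 G(x)=E_\varepsilon(z),\qquad\text{where}\quad E_\varepsilon(Z):=\varepsilon^vZ^aR(\varepsilon^{-u}Z^b).
\end{equation}
The functions $E_\varepsilon$ are nonconstant, have bounded degree, and commute with $\phi$.  Since $G$ is injective, so is the homomorphism $x\mapsto(z,\varepsilon)$.  The map $x\mapsto\varepsilon$ is onto $\mu_g$, and $x\mapsto z$ carries its kernel isomorphically onto $\mu_{N/g}$.  Therefore, for each $\varepsilon\in\mu_g$, the values of $z$ that occur with $\varepsilon$ form a coset
\[
 \{\xi_\varepsilon W^g:W\in\mu_N\},\qquad\xi_\varepsilon\in\mu_N.
\]

\subsection{Reduction to one piece}

\begin{proposition}\label{prop:untwist}
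Suppose that the zeros and poles of $R$ in $\Fb_p^*$ are simple, and that $R\notin\Fb_p(X^t)$ for all $t>1$.  Suppose also that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{u:poly} $R$ is a polynomial and $a>0$;
\item\label{u:circle} $R$ has no zero or pole at $\infty$, and $a\neq0$.
\end{enumerate}
Then $E:=X^aR(X^b)$ is exceptional, and $G(x)=E(x^k)$ on $\mu_N$ for some $k$ prime to $N$.
\end{proposition}

\begin{proof}
Let $\varepsilon,\varepsilon'\in\mu_g$, and let $\mathcal C$ be an invariant component of the curve $E_\varepsilon(Z)=E_{\varepsilon'}(Z')$.  We show that $\varepsilon=\varepsilon'$ and that $\mathcal C$ is the diagonal.

First we compute the vectors $\bigl(v_P(Z),v_P(Z')\bigr)$ for the places $P$ of $\mathcal C$.  All the functions $E_\varepsilon$ map $0$ to one point of $\{0,\infty\}$ and map $\infty$ to the other.  The ramification indices at $0$ and at $\infty$ do not depend on $\varepsilon$, and all other points above $\{0,\infty\}$ are unramified.  All ramification is tame.  By Abhyankar's lemma \cite[Theorem~3.9.1]{Stichtenoth}, the zeros and poles of $Z$ and $Z'$ on $\mathcal C$ are therefore simple.  Moreover no zero of one is a pole of the other.  So every nonzero vector $\bigl(v_P(Z),v_P(Z')\bigr)$ is one of $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$.

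Suppose that $Z'/Z$ is nonconstant on $\mathcal C$.  Then one of $\pm(1,0),\pm(0,1)$ occurs.  Since both $Z$ and $Z'$ have zeros, the vectors that occur generate $\Z^2$.  Hence $Z^iZ'^j$ is a $g$-th power in $\Fb_p(\mathcal C)$ only if $g$ divides $i$ and $j$.  By Kummer theory, the preimage of $\mathcal C$ under
\[
 (W,W')\longmapsto(\xi_\varepsilon W^g,\ \xi_{\varepsilon'}W'^g)
\]
is irreducible.  It is invariant and has bounded bidegree, so it has $p+O(\sqrt p)$ points in $\mu_N^2$.  By \eqref{eq:pieces} and the injectivity of $G$, each of these points has $Z=Z'$.  But only $O(1)$ points of the preimage have $Z=Z'$, a contradiction.

So $\mathcal C$ is a line $Z'=cZ$, and $E_{\varepsilon'}(cZ)=E_\varepsilon(Z)$.  Put $\kappa:=\varepsilon/\varepsilon'$.  The identity becomes
\[
 c^aR(\kappa^uc^bX)=\kappa^vR(X).
\]
Evaluation at $0$ gives $c^a=\kappa^v$.  Since $R\notin\Fb_p(X^t)$ for $t>1$, it follows that $c^b=\kappa^{-u}$.  Thus $c=(c^a)^u(c^b)^v=1$.  Then $\kappa^u=\kappa^v=1$, and so $\kappa=1$.  This proves the claim.

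Taking $\varepsilon=\varepsilon'$, we see that every $E_\varepsilon$ is exceptional.  Hence $E_\varepsilon$ is injective on $\mu_N$ outside $O(1)$ points, and it takes $N-O(1)$ values in $\mu_N$.  If there were an $\varepsilon\neq1$, the curve $E_1(Z)=E_\varepsilon(Z')$ would have at least $N-O(1)$ points in $\mu_N^2$.  This is impossible, because it has no invariant component.  So $g=1$.  Now \eqref{eq:pieces} gives $G(x)=E(x^k)$ with $k=ur+vs$, and $k$ is prime to $N$ because $G$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}}]
Take $N=p+1$.  The function $\tilde h/h$ commutes with $\phi$ and has no zero or pole at $0$ or $\infty$.  Write it as $R_0(X^t)$ with $t$ maximal, so that $t\leqslant D$.  Then $R_0$ has the same properties, and $x^{r-d}R_0(x^t)$ permutes $\mu_N$.  Proposition~\ref{prop:height}, applied to $(R_0,r-d,t)$, gives $gb(r-d)\equiv gat\pmod N$.  This proves part \ref{C:height}.  If $h$ is squarefree, the zeros and poles of $R_0$ are simple.  Then either $a=0$, or case \ref{u:circle} of Proposition~\ref{prop:untwist} applies.  This proves part \ref{C:class}.
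\end{proof}

\section{The classification over prime fields}\label{sec:prime}

\subsection{Exceptional polynomials with one multiple root}

\begin{lemma}\label{lem:shape}
Let $h\in\F_p[X]$ be nonconstant, squarefree and reduced, with $h(0)\neq0$, and let $a,b\geqslant1$ be coprime.  Suppose that $p>3$ and that $E=X^ah(X^b)$ is exceptional of degree $n<p$.  Then $a=1$ and $b\leqslant2$.
\end{lemma}

\begin{proof}
The exponents of $E$ have greatest common divisor $1$, so $E$ is not a polynomial in $X^\ell$ for any prime $\ell$.  Write $E=P_1\circ\dots\circ P_m$ with each $P_i$ as in \eqref{eq:dickson}.  The degree $\ell$ of each factor is odd.  If the factor has $c\neq0$, then $\ell\geqslant5$, and there are $(\ell-1)/2\geqslant2$ critical points above each finite critical value.

Suppose that $a>1$, so that $0$ is the unique multiple root of $E$.  Let $i$ be least such that $P_1\circ\dots\circ P_i$ has a multiple root, and write $E=A\circ P_i\circ B$.  For some root $t$ of $A$, the polynomial $P_i-t$ has a multiple root $y$.  Every preimage under $B$ of such a root is a multiple root of $E$, and so equals $0$.  Hence $y$ is unique and $B-y$ is a monomial.  The uniqueness of $y$ forces $c=0$, so $P_i=\alpha(X-y)^\ell+t$.  Then $E$ is a polynomial in $X^\ell$, a contradiction.

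Suppose that $b\geqslant3$.  Then the coefficients of $X^{n-1}$ and $X^{n-2}$ in $E$ vanish.  Let $P_m=\alpha\Dk_\ell(X+\beta,c)+\gamma$.  The polynomial $E$ differs from a constant multiple of $P_m^{\,n/\ell}$ by a polynomial of degree at most $n-\ell\leqslant n-3$.  So the coefficients of $X^{\ell-1}$ and $X^{\ell-2}$ in $P_m$ vanish.  Since $\Dk_\ell(X,c)=X^\ell-\ell cX^{\ell-2}+\cdots$, this gives $\beta=c=0$.  Again $E$ is a polynomial in $X^\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
Suppose that $F$ is a PP.  Since $F(0)=0$, it permutes $\mu_N=\F_p^*$, where $N=p-1$.  We apply Section~\ref{sec:pieces} with $R=h$.  Proposition~\ref{prop:height} gives $gbr\equiv gas\pmod N$, which is part \ref{A:height}.

In part \ref{A:class} the condition is sufficient, because exceptional polynomials are PPs.  To prove that it is necessary, let $d=\deg h$.  We first exclude the case $a\leqslant0\leqslant a+bd$.  In this case the functions
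\[
 f_\varepsilon(W):=E_\varepsilon(\xi_\varepsilon W^g)\in\F_p(W)\qquad(\varepsilon\in\mu_g)
\]
vanish neither at $0$ nor at $\infty$.  Their zeros are simple, because $h$ is squarefree.  None of these zeros lies in $\F_p^*$, because $F$ does not vanish there.

Let $L$ be the splitting field over $\F_p(T)$ of all the equations $f_\varepsilon(W)=T$.  It has bounded degree and, being tamely ramified over boundedly many points, bounded genus.  The place $T=0$ is unramified in $L$, and its Frobenius class fixes no root of any of the equations.  By the effective Chebotarev theorem \cite[Proposition~6.4.8]{FJ}, some unramified $t\in\F_p^*$ has the same Frobenius class.  Then no $f_\varepsilon$ takes the value $t$ on $\F_p^*$.  By \eqref{eq:pieces}, $F$ omits the value $t$, a contradiction.

So $a>0$ or $a+bd<0$.  In the second case we use the identity $F(x)=x^{r+ds}h^*(x^{-s})$ on $\F_p^*$, and we replace $(h,r,s,a)$ by $(h^*,\,r+ds,\,-s,\,-a-bd)$.  This leaves $b$ and $br-as$ unchanged and makes $a$ positive.  Case \ref{u:poly} of Proposition~\ref{prop:untwist} now shows that $F(x)=E(x^k)$ on $\F_p^*$, where $k$ is prime to $p-1$ and $E$ is exceptional and equal to $X^ah(X^b)$ or $X^ah^*(X^b)$.  Choosing $k\geqslant1$ makes the identity valid at $0$ as well.  By Lemma~\ref{lem:shape}, $a=1$ and $b\leqslant2$.
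\end{proof}

\begin{remark}\label{rem:twist}
For $h$ with multiple roots, the order $g$ can exceed $1$.  Let $p\equiv1\pmod4$ and $p\equiv\pm2\pmod5$, and put $h=(X^2-5X+5)^2$.  Then $E=Xh(X)=\Dk_5(X-2,1)+2$ is exceptional.  The elements $x$ and $E(x)$ have the same quadratic character, so $X^{(p+1)/2}h(X)$ induces the permutation $x\mapsto E(x)^{(p+1)/2}$.  Here $a=b=1$ and $g=2$, and for large $p$ this PP is not on the list in Theorem~\textup{\ref{thm:A}~\ref{A:class}}.
\end{remark}

\subsection{Small exponents and trinomials}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
Let $C_1$ be the constant of Theorem~\ref{thm:A}.  For part \ref{B:degree}, take $C\geqslant2C_1$ large, and suppose that $X^rh(X)$ is a PP with $r\leqslant p/C$.  Then $br\equiv a\pmod{p-1}$ with $br\leqslant p/2$ and $|a|\leqslant C_1$.  So $br=a$, and the degree of $X^rh(X)$ is at most $C_1+D<p^{1/4}$.  Hence it is exceptional.  The converse is known, as recalled in Section~\ref{sec:intro}.

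In part \ref{B:tri}, the listed polynomials are $(X+1)^3-1$ and $\Dk_5(X,c)$, which are PPs under the stated conditions.  Conversely, suppose that the trinomial is a PP, and put $h=c_0+c_1X+c_2X^2$.

If $h$ is squarefree, Theorem~\ref{thm:A} gives a QM equivalent exceptional polynomial $E$ with exponents $1,2,3$ or $1,3,5$.  Its degree is prime, so it has the form \eqref{eq:dickson}.  In degree $3$ we have $c=0$, $\beta\neq0$ and $p\equiv2\pmod3$, and scaling turns $E$ into $(X+1)^3-1$.  In degree $5$ we have $\beta=\gamma=0$, $c\neq0$ and $p\equiv\pm2\pmod5$.

It remains to exclude $h=c_2(X+c)^2$.  For this we follow the proof of \cite[Theorem~2.1]{MZ}.  After a QM equivalence we may assume that $s\mid p-1$.  Then $s\geqslant2$, since otherwise $-c$ would be a second root of the trinomial.  Put $L:=(p-1)/s$.  For $t\geqslant1$ with $2st<p$, the vanishing of the $st$-th power sum gives
\[
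 \sum_{\substack{0\leqslant i\leqslant2st\\ i\equiv-rt\ (\mathrm{mod}\ L)}}\binom{2st}ic^{2st-i}=0.
\]
All terms are nonzero, so the sum cannot have exactly one term.

Let $t$ be least with $2st\geqslant L-1$.  For large $p$ we have $t\geqslant2$ and $2st<p$.  The sum for $t$ has at least one term, and hence at least two.  So $-rt\equiv A\pmod L$ with $0\leqslant A\leqslant2st-L$.  The sum for $t-1$ has at most one term, and hence none.  So $r(t-1)\equiv B\pmod L$ with $1\leqslant B\leqslant L-1-2s(t-1)$.  Then $L$ divides $A(t-1)+Bt$, whereas
\[
 0<A(t-1)+Bt\leqslant(2st-L)(t-1)+\bigl(L-1-2s(t-1)\bigr)t=L-t.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
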